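\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbf F}
\newcommand{\Dih}{\mathrm{Dih}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\title{Counting the finite groups that are not $2$-groups of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su and Xia, and independently Li and Qiao, proved that almost all finite groups are $2$-groups of class two. We give an asymptotic formula for the exceptions. For $2^m\leq x<2^{m+1}$, the proportion of groups of order at most $x$ that are not of order $2^m$ and class two is asymptotic to $2\varepsilon_m$ if $x<3\cdot2^{m-1}$ and to $3\varepsilon_m$ otherwise, where $\varepsilon_m=2^{-2m^2/9+O(m)}$ is explicit. This is the first step of an expansion to all orders: the groups fall into levels, the $j$th level has proportion $2^{-2jm^2/9+O(m)}$, and it consists of finitely many families, each of which we count asymptotically. The expansion holds for the $\pi$-groups for every set of primes $\pi$. In particular, almost all groups of odd order are $3$-groups of class two. We also obtain asymptotic formulas for the number of groups of order $2^aq$, for each fixed odd $q$, and for the number of nonsolvable groups of order at most $x$.
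\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Once the typical finite group is known, it is natural to ask how rare the other groups are and what they look like.
All counts in this paper are of isomorphism classes.
Write $f(n)$ for the number of groups of order $n$, and put
\[
F(x)=\sum_{n\leq x}f(n),\qquad \lambda(m)=\frac{2m^3}{27}-\frac{4m^2}{9}.
\]

Higman~\cite{Higman} and Sims~\cite{Sims} found the leading term of $\log_pf(p^m)$, and Pyber~\cite{Pyber} extended their upper bound to all orders; see~\cite{BNV} for an account.
Bl\"aser, Li, Qiao and Rogovskyy~\cite{BLQR} showed that $p^{\lambda(m)+O(m)}$ groups of order $p^m$ have central elementary abelian Frattini subgroup.
Two recent papers settled the questions of Pyber and Mann on typical groups (see~\cite{Mann}).
Su and Xia~\cite[Theorem~1.1]{SuXia} proved that, for $2^m\leq x<2^{m+1}$, the groups of order at most $x$ have order $2^m$ and class two with an exceptional proportion $O(2^{-cm^2})$, for some $c>0$.
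For groups of order $p^m$ their bound on the exceptional proportion is $p^{-m^2/300}$, and they gave an asymptotic formula for $f(p^m)$.
Independently, Li and Qiao~\cite{LiQiao} proved that almost all groups are $2$-groups of class two, with a bound $p^{-\varepsilon m^2}$ for $p$-groups in which $\varepsilon>0$ is absolute.
They also showed that $F(2^m-1)/f(2^m)=2^{-2m^2/9+O(m)}$, which gives the right exponent for the groups of order less than $2^m$.

We determine the whole exceptional proportion up to a factor $1+o(1)$.
Define
\begin{equation}\label{eq:epsilon}
\varepsilon_m=
\begin{cases}
\frac{17}{16}\cdot2^{-m(2m-15)/9}&\text{if }m\equiv0\pmod3\\[1mm]
2^{-2(m-4)^2/9}&\text{if }m\equiv1\pmod3\\[1mm]
\frac89\cdot2^{-(m-2)(2m-13)/9}&\text{if }m\equiv2\pmod3.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $2^m\leq x<2^{m+1}$, and put $\chi=1$ if $x\geq3\cdot2^{m-1}$ and $\chi=0$ otherwise.
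Uniformly in $x$ as $m\to\infty$, the proportion of the groups counted by $F(x)$ that are not of order $2^m$ and nilpotency class two is
\[
(2+\chi)\,\varepsilon_m\bigl(1+O(2^{-m/3})\bigr).
\]
Moreover, $f(3\cdot2^{m-1})=\varepsilon_mf(2^m)(1+O(2^{-m/3}))$ and
\begin{equation}\label{eq:three-terms}
F(x)=f(2^m)+\chi f(3\cdot2^{m-1})+f(2^{m-1})+2^{\lambda(m-2)+O(m)}.
\end{equation}
\end{theorem}

Thus the theorem of Su and Xia holds for every $c<2/9$ and fails for $c=2/9$.
The term $2\varepsilon_m$ comes from groups of order $2^m$ and class three.
These are asymptotically twice as numerous as the groups of order $3\cdot2^{m-1}$.

Theorem~\ref{thm:main} is the first case of a general expansion.
For a prime $p$ and a finite group $G$, let
\[
Z_p(G)=\{z\in Z(G):z^p=1\},\qquad \overline G=G/Z_p(G),\qquad \Psi(G)=G'G^p.
\]
We can write $\overline G=K\times E$, where $E$ is an elementary abelian $p$-group and $K$ has no direct factor of order $p$.
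We call $K$ the \emph{type} of $G$.
The \emph{defect} $\delta(G)$ is the exponent of $p$ in $|\Psi(\overline G)|=|\Psi(K)|$.
A $p$-group has defect zero exactly when its Frattini subgroup is central and elementary abelian.
If $p^m\leq x<p^{m+1}$ and $|G|=p^aq\leq x$ with $p\nmid q$, the \emph{level} of $G$ is $m-a+\delta(G)$.

\begin{theorem}\label{thm:levels}
Fix a nonempty set of primes $\pi$, with least element $p$, and an integer $j\geq0$.
Uniformly for $p^m\leq x<p^{m+1}$ as $m\to\infty$, the number of $\pi$-groups of order at most $x$ and level at least $j$ is $p^{\lambda(m-j)+O(m)}$.
The types of the groups of level $j$ lie in a finite set that does not depend on $x$.
\end{theorem}

Each type has its own asymptotic formula.
Let $H^i(K)=H^i(K,\F_p)$, $D_d=d(d+1)/2$ and $g_p=\prod_{i\geq1}(1-p^{-i})$, and define
\[
e(d,s)=sD_d-d^2-s^2,\qquad
\Theta_p(n;u,v)=g_p^{-2}\sum_{\substack{d,s\geq0\\d+s=n}}p^{e(d,s)+ud+vs}.
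\]
One or two explicit terms dominate this sum (Lemma~\ref{lem:saddle}).
For a type $K$, put
\[
k=\dim H^1(K),\qquad \zeta=\dim Z_p(K),\qquad h=\dim H^2(K)-D_k,
\]
and let $A(K)$ be the group of linear maps that $\Aut(K)$ induces on $H^1(K)\oplus H^2(K)$.

\begin{theorem}\label{thm:types}
Let $K$ be a type with $|K|\leq p^B$ and $|\Psi(K)|=p^\delta q$, where every prime divisor of $q$ exceeds $p$.
For $n=a-\delta$ sufficiently large, the number of groups of order $p^aq$ and type $K$ is
\[
\frac{p^{k\zeta}}{|A(K)|}\,\Theta_p(n;k-\zeta,h)\bigl(1+O(p^{C-n/3})\bigr).
\]
The threshold, the constant $C$ and the implied constant depend only on $B$.
\end{theorem}

The case $K=1$ gives the main term for $f(p^m)$ found in~\cite[Theorem~1.2]{SuXia}.
Together, Theorems~\ref{thm:levels} and~\ref{thm:types} express the number of groups at any fixed level as a finite sum of such terms.
We record some consequences, beginning with $p$-groups.

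\begin{corollary}\label{cor:p-groups}
The following hold for sufficiently large $m$, with all constants independent of $p$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For fixed $c\geq3$, the number of groups of order $p^m$ and class $c$ is $p^{\lambda(m-c+2)+O(m)}$.
\item For odd $p$, the number of groups of order $p^m$ and class at least three is
\begin{equation}\label{eq:odd-exceptions}
\frac{p^{m+1}f(p^{m-1})}{|\GL(2,p)|}\bigl(1+O(p^{C-m/3})\bigr).
\end{equation}
\item In terms of Gaussian binomial coefficients,
\[
f(p^m)=\sum_{d=1}^m\frac1{|\GL(d,p)|}\genfrac{[}{]}{0pt}{}{D_d}{m-d}_p+p^{\lambda(m-1)+O(m)}.
\]
\end{enumerate}
\end{corollary}

The remainder in (c) is estimated from both sides.
So this closed formula has relative error $p^{-2m^2/9+O(m)}$, in place of the $O(p^{-m/3})$ of~\cite[Theorem~1.2]{SuXia}.

\begin{corollary}\label{cor:odd}
Fix a nonempty set of odd primes $\pi$, with least element $p$.
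For $p^m\leq x<p^{m+1}$, the number of $\pi$-groups of order at most $x$ that are not of order $p^m$ and class two is given by~\eqref{eq:odd-exceptions}.
In particular, almost all groups of odd order are $3$-groups of class two.
\end{corollary}

For a fixed odd $q>1$ with $\omega$ prime factors, counted with multiplicity, \cite[Proposition~8.9]{SuXia} bounds $\log_2f(2^aq)$ by $\lambda(a)+\frac29(\omega-1)a^2+O(a)$.
We replace this bound by an asymptotic formula.

\begin{corollary}\label{cor:cofactor}
Fix an odd integer $q=\prod_\ell\ell^{b_\ell}$, and let $\omega=\sum_\ell b_\ell$.
As $a\to\infty$,
\[
f(2^aq)=\frac{\Theta_2(a;\omega,0)}{\prod_\ell b_\ell!}\bigl(1+O(2^{-a/3})\bigr)=2^{2\omega a/3+O(1)}f(2^a).
\]
\end{corollary}

\begin{corollary}\label{cor:nonsolvable}
Let $n=\lfloor\log_2(x/60)\rfloor$.
The number of nonsolvable groups of order at most $x$ is $2^nf(2^n)(1+O(2^{-n/3}))$, and almost all of them have type $S_5$.
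\end{corollary}

These results are asymptotic, with the level and the cofactor fixed.
We do not compute the thresholds, and we do not decide whether the inequality $f(n)\leq f(2^m)$ for $n\leq2^m$, known for large $m$ from~\cite{SuXia,LiQiao}, holds for every $m$.

The proofs do not assume the results of~\cite{SuXia} or~\cite{LiQiao}, although several ideas come from earlier work and are credited where they occur.
Apart from textbook group theory and cohomology, we use only Pyber's theorem on groups with given Sylow subgroups.
Section~\ref{sec:types} shows that bounded defect allows only finitely many types.
Section~\ref{sec:localization} contains the main new estimate: each unit of defect costs a factor $p^{\gamma m^2}$.
Sections~\ref{sec:tensors} and~\ref{sec:sharp} count the groups of a given type and prove Theorem~\ref{thm:types}.
Section~\ref{sec:global} passes to arbitrary orders and proves the remaining statements.

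\section*{AI Declaration}

The arguments and the text of this paper were produced by an AI system.
They have not been refereed or formally verified.

\section{Types and their parameters}\label{sec:types}

From now on, no group under consideration has order divisible by a prime smaller than $p$.
Every proper subgroup therefore has index at least $p$, and a group of order at most $p^b$ is generated by at most $b$ elements.
In Sections~\ref{sec:types}--\ref{sec:sharp}, all constants and thresholds are independent of $p$.
We write
\[
[x,y]=x^{-1}y^{-1}xy,\qquad d(G)=\dim G/\Psi(G),\qquad r(G)=\dim H^2(G).
\]
For a $p$-group, $\Psi(G)$ is the Frattini subgroup $\Phi(G)$.
An elementary abelian $p$-group of rank $d$ has $r=D_d$.
Call $K$ \emph{reduced} if $Z_p(K)\leq\Psi(K)$, that is, if $K$ has no direct factor of order $p$.

\subsection{Direct factors and extension classes}

\begin{lemma}\label{lem:decomposition}
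Every finite group $Y$ is a direct product $K\times E$ with $K$ reduced and $E$ an elementary abelian $p$-group, and $K$ is unique up to isomorphism.
If $|E|=p^t$, $k=d(K)$ and $\zeta=\dim Z_p(K)$, then
\[
|\Aut(Y)|=|\Aut(K)|\,|\GL(t,p)|\,p^{t(k+\zeta)}.
\]
\end{lemma}
\begin{proof}
Let $E$ be a complement to $Z_p(Y)\cap\Psi(Y)$ in $Z_p(Y)$.
It embeds in $Y/\Psi(Y)$, and we let $K$ be the preimage of a complement to its image.
Then $Y=K\times E$ and $Z_p(K)=Z_p(Y)\cap\Psi(Y)\leq\Psi(K)$.
Every decomposition of the required kind arises in this way.
There are $p^{t\zeta}$ choices $E'$ for the second factor, and each satisfies $Y=K\times E'$.
For each $E'$, the possible first factors are the graphs of the $p^{tk}$ homomorphisms $K\to E'$.
An automorphism amounts to a choice of $K'\times E'$ together with isomorphisms $K\to K'$ and $E\to E'$.
\end{proof}

Let $W$ be an elementary abelian $p$-group.
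Central extensions $G$ of $Y$ by $W$ are classified by the elements $\xi\in H^2(Y)\otimes W$.
Call $\xi$ \emph{full} if $Z_p(G)=W$.
For $y\in Z_p(Y)$, let $U_y\subseteq H^2(Y)$ consist of the classes of those extensions $\widetilde Y$ by $\F_p$ in which the preimages of $y$ lie in $Z_p(\widetilde Y)$.
The commutators and the $p$th power of a preimage depend linearly on the cocycle.
Hence $U_y$ is a subspace, and
\begin{equation}\label{eq:full}
\xi\text{ is full}\quad\Longleftrightarrow\quad \xi\notin U_y\otimes W\ \text{ for all }1\ne y\in Z_p(Y).
\end{equation}

\begin{lemma}\label{lem:detection}
Let $K$ be the type of some group, let $Y=K\times E$ with $E$ any elementary abelian $p$-group, and let $1\ne y\in Z_p(Y)$.
The codimension of $U_y$ is at least $1$ if $y\in K$, and at least $d(Y)$ otherwise.
\end{lemma}
\begin{proof}
Put $V=Y/\Psi(Y)$ and $d=d(Y)$.
If $y\notin K$, its image $\bar y$ in $V$ is nontrivial.
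A class of $H^2(V)$ inflates into $U_y$ exactly when it is inflated from $V/\langle\bar y\rangle$.
This condition has codimension $D_d-D_{d-1}=d$.

If $y\in K$, then $y\in\Psi(Y)$, so $U_y$ contains every class inflated from $V$.
This includes the last two summands of the K\"unneth decomposition
\begin{equation}\label{eq:kunneth}
H^2(Y)=H^2(K)\oplus\bigl(H^1(K)\otimes H^1(E)\bigr)\oplus H^2(E).
\end{equation}
Whether $U_y$ is proper therefore does not depend on $E$.
Since $K$ is a type, a full class exists for some $E$, and~\eqref{eq:full} shows that $U_y$ is proper.
\end{proof}

\subsection{Types of bounded defect}

The next lemma is a variant of the theorem of Isaacs~\cite{Isaacs} that the index of the center of a capable group is bounded in terms of its derived subgroup; see also~\cite{PS}.

\begin{lemma}\label{lem:finite-types}
If $|\Psi(\overline G)|\leq p^b$, then the type $K$ of $G$ has order at most $p^{2b^3+2b^2+2b}$.
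\end{lemma}
\begin{proof}
Let $Z=Z_p(G)$ and $M=\Psi(G)Z$, so that $|M:Z|\leq p^b$.
Starting from $H=M$, repeatedly adjoin to $H$ an element of $G$ that does not centralize $C_M(H)$.
After at most $b$ steps we have $C_M(H)\leq Z(G)$.
The subgroup $H$ is normal, and $H/Z$ is generated by at most $2b$ elements.
Each conjugacy class of $\overline G$ has at most $p^b$ elements, so the centralizer $C/Z$ of $H/Z$ has index at most $p^{2b^2}$ in $\overline G$.

The automorphisms of $H$ induced by $C$ form a subgroup of the elementary abelian group $\Hom(H/Z,Z)$.
Hence $\Psi(C)\leq C_M(H)\leq Z(G)$.
For $x,y\in C$ it follows that $[x,y]^p=[x^p,y]=1$, so $C/Z$ is abelian.
Its $p$th powers lie in $M/Z$, so its elements of order dividing $p$ form a subgroup $A$ of index at most $p^b$.
Now $\overline G$ is generated by $C/Z$ and at most $2b^2$ further elements.
The centralizer of these elements in $A$ has index at most $p^{2b^3}$ in $A$ and lies in $Z_p(\overline G)$.
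Finally, $|K|=|\overline G:Z_p(\overline G)|\,|Z_p(K)|$ and $|Z_p(K)|\leq p^b$.
\end{proof}

Let $X_2=\Dih_8$ be the dihedral group of order $8$.
For odd $p$, let $X_p$ be the nonabelian group of order $p^3$ and exponent $p$.

\begin{lemma}\label{lem:defect-one}
The types of the $p$-groups of defect one are $C_{p^2}$ and $X_p$.
Groups of type $C_{p^2}$ have class at most two, and groups of type $X_p$ have class three.
The invariants $(k,\zeta,h,|A(X_p)|)$ of $X_p$ are $(2,1,0,2)$ for $p=2$ and $(2,1,1,|\GL(2,p)|)$ for odd $p$.
\end{lemma}
\begin{proof}
Let $G$ have defect one, and write $Z=Z_p(G)$, $M=\Phi(G)Z=\langle w\rangle Z$ and $V=G/M$.
If $\overline G$ is abelian, the type is $C_{p^2}$ and the class is at most two.
Otherwise we may take $w$ to be a commutator $[x_0,y_0]$.
It is not central in $G$, since otherwise $M\leq Z(G)$ and $w^p=[x_0^p,y_0]=1$, which would give $w\in Z$.
So $G$ has class three.

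Define $\beta$ and $\tau$ on $V$ by $[x,y]\equiv w^{\beta(x,y)}$ and $x^p\equiv w^{\tau(x)}$ modulo $Z$.
The form $\beta$ is alternating and nonzero.
The function $\tau$ is linear for odd $p$, and is a quadratic form with polarization $\beta$ for $p=2$.
Composing $x\mapsto[w,x]$ with a suitable functional on $Z$ gives a nonzero $\ell\in V^*$.
The Hall--Witt identity gives $\ell\wedge\beta=0$, so $\beta=\ell\wedge\ell'$ for some $\ell'\in V^*$.
Since $x$ commutes with $x^p$, the function $\tau$ vanishes outside $\ker\ell$.
For odd $p$ this forces $\tau=0$.
For $p=2$, the function $\tau+\ell\ell'$ is linear and agrees with $\ell'$ outside $\ker\ell$, so $\tau=\ell'(\ell+\ell')$.
In both cases $\overline G$ is the product of $X_p$ and an elementary abelian group.

The two types occur for $C_{p^3}$ and for the groups of order $p^4$ and class three.
The Schur multiplier of $X_p$ is $C_2$ for $p=2$ and $C_p^2$ for odd $p$, so $r(X_p)$ is $3$ or $4$ respectively.
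The outer automorphism group is $C_2$ or $\GL(2,p)$ respectively, and it acts faithfully on $H^1(X_p)$.
\end{proof}

\section{Sims rank and defect localization}\label{sec:localization}

All groups in this section are $p$-groups.
Our aim is the following estimate.

\begin{proposition}\label{prop:localization}
There are absolute constants $C,\gamma>0$ such that, for all $m\geq1$ and $c\geq0$, the number of groups of order $p^m$ and defect at least $c$ is at most
\[
p^{\frac2{27}m^3+Cm^2-\gamma cm^2}.
\]
\end{proposition}

The case $c=0$ is Sims's conjecture, which was proved in~\cite{SuXia,LiQiao}.

\subsection{Sims rank and relation rank}

Let $P_3(G)=\Phi(G)^p[\Phi(G),G]$.
We use the following version of the Sims rank:
\[
\sigma(G)=\min\{d(H):H\leq G,\ \Phi(H)=\Phi(G)\}.
\]
It does not increase on passing to a quotient.
The next lemma is essentially due to Sims (see~\cite[Proposition~3.8 and Corollary~5.3]{BNV}).
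The Frattini form of (a) and the hyperplane count in (b) follow the proofs of~\cite[Lemma~5.2 and Proposition~4.3]{SuXia}.

\begin{lemma}\label{lem:sims}
Let $|\Phi(G):P_3(G)|=p^b$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $H\leq G$ and $\Phi(H)P_3(G)=\Phi(G)$, then $\Phi(H)=\Phi(G)$ and $P_3(H)=P_3(G)$.
\item We have $\sigma(G)\leq b+1$.
\item If $L\leq G$, then $\Phi(L)P_3(G)/P_3(G)$ has dimension at most $b-\sigma(G)+d(L)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a maximal subgroup of $G$.
If $\Phi(M)\ne\Phi(G)$, then $\Phi(M)$ lies in a normal subgroup $N$ of $G$ of index $p$ in $\Phi(G)$, and $N\geq P_3(G)$.
If $\Phi(M)=\Phi(G)$, then $G$ acts on $M/P_3(M)$ by multiplying elements by central elements of order dividing $p$.
It therefore fixes all commutators and $p$th powers there, and so $P_3(M)=P_3(G)$.
For (a), take $M\geq H$.
The hypothesis excludes the first case, and we conclude by induction on $|G:H|$.

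For (b), we may assume by (a) that $d(G)=\sigma=\sigma(G)$, and also that $b\geq1$.
Then each of the $(p^\sigma-1)/(p-1)$ maximal subgroups $M$ is elementary abelian modulo one of the $(p^b-1)/(p-1)$ subgroups $N$ above.
The group $G/N$ is not elementary abelian.
If it has two elementary abelian maximal subgroups, it is nonabelian with center of index $p^2$.
It therefore has at most $p+1$ of them.
Thus $p^\sigma-1\leq(p+1)(p^b-1)$, which gives $\sigma\leq b+1$.

For (c), let $p^i=|\Phi(G):\Phi(L)P_3(G)|$.
Applying (b) to $G/\Phi(L)P_3(G)$ gives $L_1\leq G$ with $d(L_1)\leq i+1$ and $\Phi(L_1)\Phi(L)P_3(G)=\Phi(G)$.
By (a), $\Phi(\langle L,L_1\rangle)=\Phi(G)$, so $\sigma(G)\leq d(L)+i+1$.
\end{proof}

\begin{lemma}\label{lem:relations}
If $d(G)=d$, $|\Phi(G)|=p^j$ and $\sigma(G)\leq\sigma$, then
\[
r(G)\leq D_d+\sum_{i=1}^j\min\{\sigma,i+1\}.
\]
\end{lemma}
\begin{proof}
We use the Lyndon--Hochschild--Serre spectral sequence in total degree two twice.
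Let $M$ be maximal in $G$ with $\Phi(M)=\Phi(G)$.
Then
\[
r(G)\leq\dim H^2(C_p)+\dim H^1(C_p,H^1(M))+r(M)\leq1+(d-1)+r(M).
\]
Iterating, $r(G)-D_d\leq r(H)-D_{d(H)}$ whenever $\Phi(H)=\Phi(G)$.
Next let $Z\leq\Phi(H)$ be a central subgroup of $H$ of order $p$.
The extension class is nonzero and lies in the kernel of inflation, so
\[
r(H)\leq(r(H/Z)-1)+d(H)+1
\]
(compare~\cite[Lemma~5.1]{SuXia}).
The lemma is clear for $j=0$.
For $j\geq1$, choose $H$ with $d(H)=\sigma(G)\leq\min\{\sigma,j+1\}$, and apply induction to $H/Z$.
\end{proof}

\subsection{Groups of large Sims rank}

The following is a form of Sims's count~\cite{Sims} that keeps track of $d$ and $\sigma$.
The division of the generators into blocks is his.
The idea of reading a localization from this count appears in~\cite[Proposition~3.5]{SuXia}.

\begin{lemma}\label{lem:large-rank}
Let $m=d+z$.
The number of groups of order $p^m$ with $d(G)=d$ and $\sigma(G)=\sigma$ is at most
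\[
p^{\frac12(z-\sigma)(d^2+\sigma z)+O(m^{8/3})}.
\]
Consequently there is an absolute $\gamma>0$ such that, for large $m$, all but at most $p^{(2/27-\gamma)m^3}$ groups of order $p^m$ satisfy
\begin{equation}\label{eq:central}
|d(G)/m-2/3|\leq1/100,\qquad \sigma(G)\leq m/100.
\end{equation}
\end{lemma}
\begin{proof}
Fix $b$ as in Lemma~\ref{lem:sims}, so that $b\geq\sigma-1$.
The quotient $G/P_3(G)$ is determined by the $p$th powers and commutators of $d$ generators, regarded as vectors in $\F_p^b$.
Divide the generators into $O(m^{1/3})$ blocks of size at most $\lceil m^{2/3}\rceil$.
By Lemma~\ref{lem:sims}(c), the commutators from any two blocks lie in a subspace of dimension at most $b-\sigma+O(m^{2/3})$.
Choosing these subspaces, then the commutators and the powers, gives at most $p^{(b-\sigma)d^2/2+O(m^{8/3})}$ quotients.

We recover $G$ by successive central extensions by $\F_p$.
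The group being extended has $d$ generators, Sims rank at most $\sigma$ and Frattini subgroup of order $p^j$, where $b\leq j<z$.
The sum in Lemma~\ref{lem:relations} is nonnegative, and equals $\sigma j-\sigma^2/2+O(m)$ for $j\geq\sigma-1$.
The logarithm to base $p$ of the number of choices is thus at most
\[
(z-b)D_d+\sum_{\sigma\leq j<z}\Bigl(\sigma j-\frac{\sigma^2}2\Bigr)+O(m^2)
=\frac{(z-b)d^2}2+\frac{\sigma z(z-\sigma)}2+O(m^2).
\]
Adding the two exponents and summing over $b$ proves the first assertion.

Put $x=d/m$ and $w=\sigma/m$, so that $0\leq w\leq x\leq1$.
The main term of the exponent is $m^3\varphi(x,w)$, where
\[
2\varphi(x,w)=x^2(1-x)+w(1-2x)-w^2(1-x).
\]
For $x\leq1/4$, the function $\varphi$ increases with $w$ on $[0,x]$, so $\varphi\leq x(1-2x)/2\leq1/16$.
For $1/4\leq x\leq1/2$, maximizing over $w$ gives
\[
\varphi\leq\frac{(x^2+(1-x)^2)^2}{8(1-x)}.
\]
The right side is convex in $x$, with values $25/384$ and $1/16$ at the endpoints.
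Both are less than $2/27$.
For $x\geq1/2$ we have $\varphi\leq x^2(1-x)/2\leq2/27$, with equality throughout only at $(x,w)=(2/3,0)$.
The second assertion follows by compactness.
\end{proof}

\subsection{Groups of large defect}

When the Sims rank is small, most generators lie outside a subgroup that already contains $\Phi(G)$.
The commutator of two such generators is determined by their action on that subgroup, up to an element of its center.
We show that this saves more than a large defect can gain.
The centralizer of a Sims subgroup also plays a part in~\cite{LiQiao}.

\begin{lemma}\label{lem:large-defect}
Let $m=d+z$, and let $k,t,c\geq0$ be integers with $t\leq c\leq z$ and $k+t\leq d$.
The number of groups of order $p^m$ with $d(G)=d$, $\sigma(G)\leq k$ and $\delta(G)=c$ is at most
\[
p^{zD_d+kcz-t\binom{d-k-t}2}.
\]
\end{lemma}
\begin{proof}
Write $\Phi=\Phi(G)$ and $\Omega=\Phi\cap Z_p(G)$, so that $|\Phi|=p^z$ and $|\Omega|=p^{z-c}$.
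We choose a minimal generating set $x_1,\ldots,x_d$ as follows.
First let $H=\langle x_1,\ldots,x_k\rangle$ satisfy $\Phi(H)=\Phi$.
For $k\leq i<k+t$, choose $x_{i+1}$ so that it does not centralize $C_\Phi(\langle x_1,\ldots,x_i\rangle)$, if this is possible.
Such an element lies outside $\langle x_1,\ldots,x_i\rangle$, so the generators remain independent modulo $\Phi$.
Make all remaining choices arbitrarily.
With $L=\langle x_1,\ldots,x_{k+t}\rangle$ and $C=C_\Phi(L)$, we have
\begin{equation}\label{eq:alternative}
|\Phi:C|\geq p^t\qquad\text{or}\qquad C=\Phi\cap Z(G).
\end{equation}

The group $H$ is obtained from $C_p^k$ by $c$ central extensions by $\F_p$, which give $H/\Omega$, followed by a central extension by $\F_p^{z-c}$.
Each group being extended has $r\leq D_k+kc$, by Lemma~\ref{lem:relations}.
So there are at most $p^{z(D_k+kc)}$ possibilities for $H$.
Fix one copy of each.

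The group $G$ is then determined by three kinds of data: the automorphisms of $H$ induced by the $x_i$ with $i>k$, the powers $x_i^p\in\Phi$ with $i>k$, and the commutators $w_{ij}=[x_i,x_j]\in\Phi$ with $k<i<j$.
Each automorphism is trivial on $H/\Phi$, so it has at most $p^{zk}$ possibilities.
Allowing all values for these data would give the bound
\[
p^{z(D_k+kc)+zk(d-k)+zD_{d-k}}=p^{zD_d+kcz}.
\]
It suffices to show that each $w_{ij}$ with $k+t<i<j$ has at most $p^{z-t}$ possible values once the data other than these commutators are fixed.

The fixed data determine $L$, hence $C$, and the automorphisms $\alpha_i$ of $L$ induced by the $x_i$ with $i>k+t$.
The element $w=w_{ij}$ induces the commutator of $\alpha_i$ and $\alpha_j$ on $L$, so it is determined modulo $C$.
This suffices if $|\Phi:C|\geq p^t$.
Otherwise $C=\Phi\cap Z(G)$ by~\eqref{eq:alternative}.
Raising $x_j^{-1}x_ix_j=x_iw$ to the $p$th power gives the equation
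\[
\alpha_j(x_i^p)=x_i^p\,\alpha_i^{p-1}(w)\cdots\alpha_i(w)\,w
\]
in $L$, in which everything except $w$ is fixed.
Replacing $w$ by $wu$ with $u\in C$ multiplies the right side by $u^p$.
Hence $w$ is determined modulo $\Omega$, and has at most $p^{z-c}\leq p^{z-t}$ values.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Proposition~\ref{prop:localization}}]
We may assume that $c\leq m$.
We may also assume that $m$ is large, since bounded values of $m$ are covered by increasing $C$.
By Lemma~\ref{lem:large-rank}, at most $p^{2m^3/27-\gamma cm^2}$ groups violate~\eqref{eq:central}.
For the others, fix $d$ and the defect $c'\geq c$, and apply Lemma~\ref{lem:large-defect} with $k=\lfloor m/100\rfloor$ and $t=\lceil c'/2\rceil$.
Since $c'\leq z\leq0.344m$, we have $d-k-t\geq0.47m-1$, and so $\binom{d-k-t}2\geq m^2/10$.
Also $zD_d\leq2m^3/27+m^2/8$.
The exponent in that lemma is therefore at most
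\[
\frac{2m^3}{27}+\frac{m^2}8+\frac{c'm^2}{100}-\frac{c'm^2}{20}.
\]
Sum over $d$ and $c'$, and take $\gamma\leq1/25$.
\end{proof}

\section{Tensor stabilizers}\label{sec:tensors}

Let $V$ and $W$ be $\F_p$-spaces of dimensions $d$ and $s$, and put $n=d+s$.
Call $(d,s)$ \emph{balanced} if $d\geq n/2$ and $s\geq n/4$.
For $(P,Q)\in\GL(V)\times\GL(W)$, let $\rho(P,Q)$ be the codimension of its fixed space on $H^2(V)\otimes W$.
Put
\[
\|P\|=\min_{\alpha\in\F_p^\times}\rank(P-\alpha I),\qquad
\mu=\min\Bigl\{s(d-2),\binom d2\Bigr\}.
\]
Estimates of the following kind appear in~\cite{BLQR} and~\cite[Lemma~3.2]{SuXia}.
We give a direct proof, with the precise exponent needed for Corollary~\ref{cor:p-groups}(c).

\begin{lemma}\label{lem:tensors}
If $(d,s)$ is balanced and $n$ is sufficiently large, then
\[
\rho(P,Q)\geq\frac{n^2}{80}\max\{\|P\|,\|Q\|\},\qquad
\sum_{(P,Q)\ne(I,I)}p^{-\rho(P,Q)}\leq p^{-\mu+O(n)}\leq p^{-n^2/10}.
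\]
\end{lemma}
\begin{proof}
We first show that an invertible map $R$ of a space $T$ has a subspace $U$ with $U\cap RU=0$ and $\dim U\geq\|R\|/4$.
Take $U$ maximal with $U\cap RU=0$, and write $T=X\oplus T_1$ with $X=U\oplus RU$.
Maximality gives $Rv\in X+\langle v\rangle$ for every $v\in T_1$.
Hence $(R-\alpha I)T_1\subseteq X$ for a single scalar $\alpha$, and $\rank(R-\alpha I)\leq2\dim X$.
If $\alpha=0$, this rank is $\dim T$.
In either case $\|R\|\leq4\dim U$.

By the universal coefficient theorem, $H^2(V)$ has a submodule $V^*$ with quotient $\Lambda^2V^*$.
So $\rho(P,Q)$ is at least the corresponding codimension on $V^*\otimes W$ and on $\Lambda^2V^*\otimes W$.
Let $R$ be the map induced by $P$ on $V^*$; then $\|R\|=\|P\|$.
For $1\leq u\leq\lceil\|P\|/4\rceil$, choose $U\leq V^*$ of dimension $u$ with $U\cap RU=0$.
Let $X=U\oplus RU$, and let $T_1$ be a common complement of $X$ and $R^{-1}X$.
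In $(X\wedge V^*)/\Lambda^2X\cong X\otimes(V^*/X)$, the spaces $U\wedge T_1$ and $RU\wedge RT_1$ map isomorphically onto $U\otimes(V^*/X)$ and $RU\otimes(V^*/X)$.
Thus $(U\wedge T_1)\otimes W$ meets its image trivially, and contains no nonzero fixed vector.
The same holds for $\Lambda^2V^*\otimes U'$ whenever $U'\cap QU'=0$.
We obtain
\begin{equation}\label{eq:rank-bounds}
\rho(P,Q)\geq su(d-2u),\qquad \rho(P,Q)\geq\Bigl\lceil\frac{\|Q\|}4\Bigr\rceil\binom d2.
\end{equation}
Take $u=\lceil\|P\|/4\rceil\leq(d+3)/4$.
Both $s(d-2u)$ and $\binom d2$ are at least $n^2/20$ for large $n$, which proves the first assertion.

If $P$ or $Q$ is not scalar, then~\eqref{eq:rank-bounds}, with $u=1$ in the first case, gives $\rho\geq\mu$.
A scalar pair $(\alpha I,\beta I)$ acts on $V^*\otimes W$ and $\Lambda^2V^*\otimes W$ as $\alpha^{-1}\beta$ and $\alpha^{-2}\beta$.
Unless $\alpha=\beta=1$, it has $\rho\geq ds\geq\mu$.
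At most $p^{2+2tn}$ pairs have $\max\{\|P\|,\|Q\|\}=t$.
The pairs with $t\leq40$ therefore contribute at most $p^{-\mu+O(n)}$ to the sum.
The others contribute at most $\sum_{t>40}p^{2+2tn-tn^2/80}\leq p^{-n^2/4}$.
Finally, $n^2/8-O(n)\leq\mu\leq n^2/4$.
\end{proof}

\section{Sharp enumeration for a fixed type}\label{sec:sharp}

\subsection{The dominant terms}

Let $\mathcal T_n$ be the set of integers $d$ with $-4/3\leq d-2n/3\leq-1/3$.
These are the generator numbers found in~\cite[Theorem~1.4]{SuXia}.
We check that bounded linear weights do not change them.

\begin{lemma}\label{lem:saddle}
For bounded $u,v$ and large $n$, the terms with $d\notin\mathcal T_n$ form a proportion $O(p^{C-n/3})$ of $\Theta_p(n;u,v)$.
On $\mathcal T_n$, the values of $e(d,n-d)-\lambda(n)$ are as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
n\bmod3&d&e(d,n-d)-\lambda(n)\\ \hline
0&(2n-3)/3&n/3-2\\
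1&(2n-2)/3&n/3-26/27\\
2&(2n-1)/3&2n/9-7/27\\
2&(2n-4)/3&2n/9-88/27
\end{array}
\end{equation}
In particular, $\Theta_p(n;u,v)=p^{(2u+v)n/3+O(1)}\Theta_p(n;0,0)=p^{\lambda(n)+O(n)}$.
If $d+s=n$ and $(d,s)$ is not balanced, then $e(d,s)\leq\lambda(n)-n^3/1000$.
\end{lemma}
\begin{proof}
For $d=2n/3+y$, expansion gives
\[
e(d,n-d)-\lambda(n)=-\frac{n}6\,y(3y+5)-\frac{y^2(y+5)}2\leq-\frac n6\,y(y+5),
\]
where the inequality uses $y\geq-2n/3$.
The equality gives the table.
The inequality shows that the terms with $|y|\geq10$ are negligible.
It also proves the last assertion, since an unbalanced pair has $|y|>n/12$.
For $|y|<10$, only the coefficient $-y(3y+5)/6$ of $n$ matters.
On each coset $\mathbf Z-2n/3$, this coefficient is constant on $\mathcal T_n$ and is smaller by at least $1/3$ elsewhere.
\end{proof}

\subsection{The orbit count}

Fix a type $K$ with $|K|\leq p^B$; constants in this subsection depend only on $B$.
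We have $|\Aut(K)|\leq p^{B^2}$, and $r(K)=O(1)$ by restriction to a Sylow $p$-subgroup and Lemma~\ref{lem:relations}.
For $d\geq k$ and $s\geq0$, let
\[
\begin{gathered}
E=C_p^{d-k},\qquad Y=K\times E,\qquad V=Y/\Psi(Y),\qquad W=\F_p^s,\\
X=H^2(Y)\otimes W,\qquad \Gamma=\Aut(Y)\times\GL(W).
\end{gathered}
\]
Since $Z_p(G)$ is characteristic, the groups with $\overline G\cong Y$ and $|Z_p(G)|=p^s$ correspond bijectively to the $\Gamma$-orbits of full classes in $X$.
Let $f_K(d,s)$ be their number.
These groups have order $p^{d+s+\delta}q$, and~\eqref{eq:kunneth} gives $|X|=p^{s(D_d+h)}$.
Hence, for large $n=d+s$, Lemma~\ref{lem:saddle} gives
\begin{equation}\label{eq:unbalanced}
f_K(d,s)\leq|X|\leq p^{\lambda(n)-n^3/2000}\qquad\text{if }(d,s)\text{ is not balanced}.
\end{equation}
By the five-term exact sequence, the kernel of inflation $H^2(V)\to H^2(Y)$ has dimension at most $B$.
So if $g\in\Gamma$ induces $(P,Q)$ on $V$ and $W$, a uniformly random $\xi\in X$ satisfies
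\begin{equation}\label{eq:fixed}
\Pr(g\xi=\xi)\leq p^{Bs-\rho(P,Q)}.
\end{equation}

\begin{proposition}\label{prop:layer}
If $(d,s)$ is balanced and $n=d+s$ is large, then
\[
f_K(d,s)=\frac{p^{k\zeta}}{|A(K)|\,g_p^2}\,p^{e(d,s)+(k-\zeta)d+hs}\bigl(1+O(p^{C-s})\bigr).
\]
\end{proposition}
\begin{proof}
By the orbit--stabilizer theorem,
\[
f_K(d,s)=\frac{|X|}{|\Gamma|}\,\mathbf E\bigl[\mathbf1_{\xi\text{ full}}\,|\Gamma_\xi|\bigr].
\]
Let $\Gamma_0$ be the kernel of $\Gamma\to\GL(V)\times\GL(W)$.
An element $g\in\Gamma_0$ preserves $K$, and maps each $y\in E$ to $yu$ with $u\in Z_p(K)$.
Hence $|\Gamma_0|\leq p^{O(n)}$.
By~\eqref{eq:fixed} and Lemma~\ref{lem:tensors},
\[
\mathbf E|\Gamma_\xi\setminus\Gamma_0|\leq p^{O(n)-n^2/10}.
\]

Suppose that $\xi$ is full and $g\in\Gamma_0$ fixes $\xi$.
We claim that $g$ is trivial on $E$.
It lifts to an automorphism $\widetilde g$ of the extension $G$ that is trivial on $W$.
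Let $\widetilde y$ lift $y\in E$, and write $\widetilde g(\widetilde y)=\widetilde y\,\widetilde u$, where $\widetilde u$ lifts $u$.
The maps $x\mapsto[\widetilde y,x]$ and $x\mapsto[\widetilde u,x]$ are homomorphisms $G\to W$ that factor through $V$.
As $\widetilde g$ is trivial on $V$ and $W$,
\[
[\widetilde y,x]=[\widetilde y\,\widetilde u,\widetilde g(x)]=[\widetilde y,x][\widetilde u,x]\qquad(x\in G).
\]
So $\widetilde u$ is central.
Since $\widetilde g$ fixes $\widetilde y^{\,p}\in W$, we also have $\widetilde u^{\,p}=1$.
Thus $\widetilde u\in Z_p(G)=W$ and $u=1$, as claimed.

For full $\xi$, the group $\Gamma_\xi\cap\Gamma_0$ therefore consists of automorphisms of $K$ that are trivial on $H^1(K)$.
Such an automorphism acts trivially on the last two summands of~\eqref{eq:kunneth}.
It fixes $\xi$ exactly when it fixes the component $\xi_K\in H^2(K)\otimes W=\Hom(W^*,H^2(K))$.
Call $\xi$ \emph{generic} if it is full and $\xi_K$ is onto.
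Then $|\Gamma_\xi\cap\Gamma_0|=|\Aut(K)|/|A(K)|$ for generic $\xi$, and $|\Gamma_\xi\cap\Gamma_0|\leq p^{B^2}$ for every full $\xi$.
By~\eqref{eq:full} and Lemma~\ref{lem:detection},
\begin{equation}\label{eq:generic}
\Pr(\xi\text{ is not generic})\leq p^{\zeta-s}+p^{\zeta+d-ds}+p^{r(K)-s}=O(p^{C-s}).
\end{equation}
Combining these estimates with Lemma~\ref{lem:decomposition}, we get
\[
f_K(d,s)=\frac{p^{s(D_d+h)}\bigl(1+O(p^{C-s})\bigr)}{|A(K)|\,|\GL(d-k,p)|\,|\GL(s,p)|\,p^{(d-k)(k+\zeta)}}.
\]
Now use $|\GL(t,p)|=g_pp^{t^2}(1+O(p^{-t}))$ and $d\geq s$, together with
\[
(d-k)^2+(d-k)(k+\zeta)=d^2-(k-\zeta)d-k\zeta.\qedhere
\]
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:types}}]
The required number is $\sum_{d+s=n}f_K(d,s)$.
The unbalanced pairs are negligible by~\eqref{eq:unbalanced}.
For $d\in\mathcal T_n$ we have $s\geq n/3$, so Proposition~\ref{prop:layer} has relative error $O(p^{C-n/3})$.
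For the other balanced pairs it gives at most twice the main term, and Lemma~\ref{lem:saddle} absorbs their sum into the error.
\end{proof}

\section{Finite-group enumeration}\label{sec:global}

\subsection{Fixed cofactors}

\begin{proposition}\label{prop:cofactor}
Fix $j\geq0$ and a positive integer $q$ all of whose prime divisors exceed $p$.
For large $a$, the number of groups of order $p^aq$ and defect at least $j$ is at most $p^{\lambda(a-j)+O(a)}$.
If $q=1$, the constants depend only on $j$.
\end{proposition}
\begin{proof}
It suffices to prove the following claim: for each $T$ there is $B$ such that, for large $a$, at most $p^{\lambda(a)-Ta^2}$ groups of order $p^aq$ have defect greater than $B$.
Indeed, take $T=j+1$.
By Lemma~\ref{lem:finite-types}, the groups of defect at most $B$ have types of order $p^{O(1)}$, and there are $p^{O(1)}$ such types.
Theorem~\ref{thm:types} and Lemma~\ref{lem:saddle} show that a type of defect $\delta$ contributes $p^{\lambda(a-\delta)+O(a)}$ groups.
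For $q=1$, the claim is Proposition~\ref{prop:localization}, and the whole argument is uniform in $p$.

Now let $q>1$, and allow constants to depend on $p$, $q$ and $T$.
The subgroup $N=O_p(G)$ is the core of a Sylow $p$-subgroup, so $|G:N|\leq q!$.
The group $G$ is determined by $N$, by $G/N$, by at most $q!$ automorphisms of $N$ and by a factor set.
Each $N$ therefore arises from at most $p^{C_1a^2}$ groups $G$, where $C_1$ depends only on $p$ and $q$.
So we may discard any family of $O(p^{\lambda(a)-T_1a^2})$ groups $N$, where $T_1=T+C_1+1$.

By Proposition~\ref{prop:localization}, we may assume that $N$ has defect at most some constant $B_1$.
It then has one of finitely many types.
Put
\[
W=Z_p(N),\qquad M=\Phi(N)W,\qquad V=N/M,
\]
and let $d=\dim V$ and $s=\dim W$, so that $d+s=a-O(1)$.
By~\eqref{eq:unbalanced}, we may assume that $(d,s)$ is balanced.
Suppose that some automorphism of $N$ induces a pair $(P,Q)$ on $V$ and $W$ with $\max\{\|P\|,\|Q\|\}>t$.
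Then the extension class of $N$ is fixed by an element of $\Gamma$ inducing this pair.
By~\eqref{eq:fixed} and Lemma~\ref{lem:tensors}, the number of such $N$ for a given type and given $(d,s)$ is at most
\[
|\Gamma|\,|X|\,p^{O(a)-t(d+s)^2/80}\leq p^{\frac2{27}a^3+O(a^2)-ta^2/100},
\]
where the implied constant does not depend on $t$.
Choose a large constant $t$ and discard these groups too.

For the remaining groups, each $g\in G$ acts on $V$ as a map $P$ with $\rank(P-\alpha I)\leq t$ for some $\alpha\in\F_p^\times$.
Since $d>t$ for large $a$, the scalar $\alpha$ is an eigenvalue of $P$.
Its order thus divides both $p-1$ and $|G|$, so $\alpha=1$.
The same argument applies to $W$.
As $N$ centralizes $V$ and $W$, both the dimension of $[V,G]$ and the codimension of $W_0=C_W(G)$ in $W$ are at most $t\cdot q!$.
Define $M_1$ by $M_1/M=[V,G]$.
Then $|M_1:W_0|$ is bounded.

In $G/M_1$, the subgroup $N/M_1$ is central, elementary abelian and of bounded index.
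Let $S$ be generated by a transversal for it.
By Schreier's lemma, $S\cap(N/M_1)$ has boundedly many generators, so $|S|$ is bounded.
Also $\Psi(G/M_1)=\Psi(S)$.
Hence $|\Psi(G/W_0)|$ is bounded.
Since $W_0\leq Z_p(G)$, the defect of $G$ is bounded, which proves the claim.
\end{proof}

\subsection{Summation over all orders}

We use Pyber's theorem~\cite[p.~204]{Pyber} (see also~\cite[Theorem~16.20]{BNV}), which depends on the classification of finite simple groups.
It states that the number of groups of order $n$ whose Sylow subgroups have prescribed isomorphism types is at most $n^{C\nu}$, where $C$ is absolute and $\nu$ is the largest exponent in the prime factorization of $n$.
As in~\cite{SuXia,LiQiao}, it serves to reduce to finitely many cofactors.

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:levels}}]
Write a $\pi$-number $n\leq x$ as $p^{m-i}q$, where $0\leq i\leq m$ and $q=\prod_{\ell>p}\ell^{b_\ell}<p^{i+1}$.
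Let $\theta=\log p/\log(p+1)<1$.
Then $b_\ell\leq\theta(i+1)$ and $\sum_\ell b_\ell\log_p\ell<i+1$.
Apply Pyber's theorem, and apply Proposition~\ref{prop:localization} with $c=0$ at every prime dividing $n$.
Since $m^3-(m-i)^3\geq im^2\geq i^3$, we obtain
\[
\log_pf(n)\leq\frac2{27}\bigl((m-i)^3+\theta^2i^3\bigr)+O(m^2)
\leq\frac2{27}m^3-\frac2{27}(1-\theta^2)\,im^2+O(m^2).
\]
There are fewer than $p^{m+1}$ orders.
So for a large constant $R=R(p,j)$, the orders with $i\geq R$ contribute at most $p^{\lambda(m-j)}$ groups.

Only finitely many pairs $(i,q)$ have $i<R$.
For each of them, level at least $j$ means defect at least $\max\{j-i,0\}$.
Proposition~\ref{prop:cofactor} bounds the number of these groups by $p^{\lambda(m-j)+O(m)}$.
For the lower bound, the groups of order $p^{m-j}$ and trivial type have level $j$, and Theorem~\ref{thm:types} counts them.

Finally, a group of level $j$ has $i\leq j$ and $\delta(G)\leq j$.
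Thus $|\Psi(\overline G)|\leq p^{2j+1}$, and Lemma~\ref{lem:finite-types} bounds its type.
\end{proof}

\subsection{The first levels}

A type of defect zero has the form $K=H\rtimes E_0$, where $H=\Psi(K)$ has order $q$ and $E_0$ is an elementary abelian $p$-group.
Being reduced means that $E_0$ acts faithfully on $H$.
Conversely, every such group has $Z_p(K)=1$, so it is its own type.
Since $H^*(K)=H^*(E_0)$, it satisfies
\begin{equation}\label{eq:defect-zero}
k=\dim E_0,\qquad\zeta=h=0.
\end{equation}
Theorem~\ref{thm:types} with $K=1$ and Proposition~\ref{prop:cofactor} with $j=1$ give
\begin{equation}\label{eq:f}
f(p^m)=\Theta_p(m;0,0)\bigl(1+O(p^{C-m/3})\bigr).
\end{equation}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
Apply Theorem~\ref{thm:levels} to the set of all primes.
The groups of level at least two number $2^{\lambda(m-2)+O(m)}$.
Every order up to $x$ other than $2^m$, $2^{m-1}$ and $3\cdot2^{m-1}$ has only groups of level at least two, and $2^{m-2}$ is one of these orders.
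This proves~\eqref{eq:three-terms}.

The groups of level zero have order $2^m$ and class at most two, and at most $2^m$ groups of order $2^m$ are abelian.
Lemma~\ref{lem:defect-one} and the description of the types of defect zero list the types at level one.
Apart from the type $C_4$, whose groups have order $2^m$ and class at most two, Theorem~\ref{thm:types} gives the following main terms:
\[
\begin{array}{c|c|c|c}
\text{order}&\text{type}&(k,\zeta,h,|A(K)|)&\text{main term}\\ \hline
2^m&\Dih_8&(2,1,0,2)&2\,\Theta_2(m-1;1,0)\\
3\cdot2^{m-1}&S_3&(1,0,0,1)&\Theta_2(m-1;1,0)\\
3\cdot2^{m-1}&C_3&(0,0,0,1)&\Theta_2(m-1;0,0)\\
2^{m-1}&1&(0,0,0,1)&\Theta_2(m-1;0,0)
\end{array}
\]
The groups in the first row have class three.
The two middle rows are present exactly when $\chi=1$.
By Lemma~\ref{lem:saddle}, the last two rows are smaller than the first two by a factor $O(2^{-2m/3})$.
So the number of exceptions is $(2+\chi)\Theta_2(m-1;1,0)$, and $f(3\cdot2^{m-1})$ is $\Theta_2(m-1;1,0)$, both with relative error $O(2^{-m/3})$.

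It remains to divide by $F(x)$, which equals $\Theta_2(m;0,0)$ with the same relative error.
By~\eqref{eq:table}, and again up to this error,
\[
\begin{array}{c|c|c}
m\bmod3&g_2^2\,2^{-\lambda(m-1)}\Theta_2(m-1;1,0)&g_2^2\,2^{-\lambda(m)}\Theta_2(m;0,0)\\ \hline
0&\frac{17}{16}\cdot2^{8m/9-40/27}&2^{m/3-2}\\
1&2^{m-4}&2^{m/3-26/27}\\
2&2^{m-71/27}&\frac98\cdot2^{2m/9-7/27}
\end{array}
\]
Since $\lambda(m-1)-\lambda(m)=-2m^2/9+10m/9-14/27$, the quotient is the number $\varepsilon_m$ in~\eqref{eq:epsilon}.
\end{proof}

\subsection{Further consequences}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:p-groups}}]
(a) If $G$ has class $c$, then $\overline G$ has class at least $c-1$, so $\delta(G)\geq c-2$.
Proposition~\ref{prop:cofactor} gives the upper bound.
For the lower bound, let $L$ have order $p^{c+1}$ and class $c$.
Its type is $K=L/Z(L)$, which has class $c-1$ and defect $c-2$.
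Take $d+s=m-c+2$ with $d\in\mathcal T_{m-c+2}$.
If $\xi\in X$ is generic, the preimage of $K$ in the extension maps onto $L$, so the extension has class $c$.
By~\eqref{eq:generic}, the generic classes meet at least $|X|/(2|\Gamma|)=p^{\lambda(m-c+2)+O(m)}$ orbits.

(b) The groups of defect at least two are negligible by Proposition~\ref{prop:cofactor}.
By Lemma~\ref{lem:defect-one}, the other groups of class at least three are those of type $X_p$.
Theorem~\ref{thm:types} gives the main term
\[
\frac{p^2\,\Theta_p(m-1;1,1)}{|\GL(2,p)|}=\frac{p^{m+1}\,\Theta_p(m-1;0,0)}{|\GL(2,p)|},
\]
and we apply~\eqref{eq:f}.

(c) The groups of positive defect number $p^{\lambda(m-1)+O(m)}$, by Proposition~\ref{prop:cofactor} and by Theorem~\ref{thm:types} with $K=X_p$.
Following Higman~\cite{Higman}, the groups of defect zero with $d$ generators and Frattini subgroup of order $p^s=p^{m-d}$ correspond to the orbits of $\GL(V)\times\GL(W)$ on the injective maps $W^*\to H^2(V)$.
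In the orbit-counting lemma, the identity contributes the $d$th term of the stated sum, and all other contributions are nonnegative.
For unbalanced $(d,s)$ they total at most $p^{sD_d}$, which is negligible by Lemma~\ref{lem:saddle}.
For balanced $(d,s)$ they total at most $p^{e(d,s)-\mu+O(m)}$, by Lemma~\ref{lem:tensors}.
Finally,
\[
e(d,s)-\mu\leq\max\{e(d-1,s),e(d,s-1)\}+O(m)\leq\lambda(m-1)+O(m).\qedhere
\]
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:odd}}]
By Theorem~\ref{thm:levels} we need only consider levels zero and one.
The exceptions of order $p^m$ are the abelian groups, which are negligible, and the groups counted in Corollary~\ref{cor:p-groups}(b).
The other exceptions have defect zero and order $p^{m-1}q$ with $q<p^2$, so $q$ is $1$ or a prime.
Their types satisfy~\eqref{eq:defect-zero} with $k\leq1$.
They therefore number $O(\Theta_p(m-1;1,0))$, which is $O(p^{-m/3}\Theta_p(m-1;1,1))$.
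\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:cofactor}}]
By Proposition~\ref{prop:cofactor}, it suffices to count the groups of defect zero.
A type $K=H\rtimes E_0$ has main term $\Theta_2(a;k,0)/|A(K)|$, by~\eqref{eq:defect-zero}, so we must find the types with the largest $k$.
We use standard facts on coprime action~\cite[Chapter~3]{IsaacsBook}.
Choose an $E_0$-invariant Sylow $\ell$-subgroup $P_\ell$ of $H$ for each prime $\ell\mid q$.
Then $E_0$ acts faithfully on $\prod_\ell P_\ell/\Phi(P_\ell)$, and this group is a product of at most $\omega$ invariant subgroups of prime order, on which $E_0$ acts by signs.
Hence $k\leq\omega$.

If $k=\omega$, then every $P_\ell$ is elementary abelian and $E_0$ consists of all the sign changes.
Let $y\in E_0$ invert every $P_\ell$.
As $C_{P_\ell}(y)$ is a Sylow subgroup of $C_H(y)$, the involution $y$ has no nontrivial fixed point on $H$, and so $H$ is abelian.
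Therefore $K\cong\prod_\ell(\Dih_{2\ell})^{b_\ell}$.
The $\omega$ sign characters form a basis of $H^1(K)$, and $\Aut(K)$ induces exactly the permutations of this basis that preserve the associated primes.
The action on $H^1(K)$ determines that on $H^2(K)$, so $|A(K)|=\prod_\ell b_\ell!$.
By Lemma~\ref{lem:saddle}, each of the finitely many other types is smaller by a factor $O(2^{-2a/3})$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:nonsolvable}}]
Take $p=2$ and $m=\lfloor\log_2x\rfloor$, so that $m-n\in\{5,6\}$.
Let $G$ be nonsolvable of order $2^aq\leq x$ and defect $\delta$.
Then $\Psi(\overline G)$ is nonsolvable of order $2^\delta q\geq60$, so $a-\delta\leq n$.
Equality forces $2^\delta q<120$, and hence $\Psi(\overline G)\cong A_5$.
By Theorem~\ref{thm:levels} with $j=m-n+1$, the groups with $a-\delta<n$ number at most $2^{\lambda(n-1)+O(n)}$.

If $K$ is reduced and $\Psi(K)\cong A_5$, then the centralizer of $\Psi(K)$ is central, elementary abelian and meets $\Psi(K)$ trivially, so it is trivial.
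Thus $K$ is $A_5$ or $S_5$.
Both are types, since they have trivial center.
Both have Schur multiplier $C_2$, so their invariants $(k,\zeta,h,|A(K)|)$ are $(0,0,1,1)$ and $(1,0,1,1)$.
In order $60\cdot2^n$, their main terms are $\Theta_2(n;0,1)$ and $\Theta_2(n;1,1)=2^n\Theta_2(n;0,0)$.
The first is smaller by a factor $O(2^{-2n/3})$, and~\eqref{eq:f} completes the proof.
\end{proof}

\end{document}
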